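# A short proof of the characterization of length-factorial Krull monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geroldinger and Zhong characterized length-factorial Krull monoids by their class groups and the distribution of their prime divisors. We give a short, self-contained proof of the full theorem. One inequality determines the shape of the defining relation of such a monoid. One monoid of matrices then supplies the divisor theory, the class group and the converse.

## 1. The theorem

Monoids are commutative, cancellative and written additively. For a monoid $H$, we write $H^\times$ for its group of units, $H_{\rm red}=H/H^\times$ for its reduced monoid, and $\mathsf q(H)$ for its group of differences. An atomic monoid is *length-factorial* if distinct factorizations of the same element always have distinct lengths.

The free abelian monoid $\mathcal F(P)=\mathbb N_0^{(P)}$ and the group $\mathbb Z^{(P)}$ are ordered coordinatewise, so greatest common divisors are minima. We write $\ell(z)$ for the sum of the coordinates of $z$. A *divisor theory* of a reduced monoid $S$ is an embedding $S\subset\mathcal F(P)$ such that

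- **(D1)** $S=\mathsf q(S)\cap\mathcal F(P)$; that is, for $a,b\in S$, $a$ divides $b$ in $S$ if and only if $a\le b$;
- **(D2)** every $p\in P$ is the minimum of finitely many elements of $S$.

A monoid $H$ is *Krull* if $H_{\rm red}$ has a divisor theory. The divisor theory is then unique up to isomorphism. The elements of $P$ are the *prime divisors*, and $\mathcal C(H)=\mathbb Z^{(P)}/\mathsf q(H_{\rm red})$ is the *class group*. Krull monoids are atomic, by induction on $\ell$.

For a subset $X$ of an abelian group, $\mathcal B(X)=\{z\in\mathcal F(X):\sum_{g}z_g\,g=0\}$ is the monoid of zero-sum sequences over $X$. Nonzero group elements are *independent* if the sum of the cyclic groups they generate is direct.

The following is [GZ, Theorem 1.1]. We write $e_{i0}$ for the element called $g_i$ there.

**Theorem (Geroldinger–Zhong).** *Let $H$ be a Krull monoid.*

**(I)** *We have $H=H^\times\times\mathcal F(P_0)\times H^*$, where $P_0$ is a set of representatives of the prime elements of $H$, $\mathcal F(P_0)\times H^*\cong H_{\rm red}$, and $H^*$ is a reduced Krull monoid without primes. Moreover $\mathcal C(H)\cong\mathcal C(H^*)$, and $H$ is length-factorial (or factorial) if and only if $H^*$ is.*

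**(II)** *Let $G=\mathcal C(H^*)$, and let $G_{P^*}\subset G$ be the set of classes containing prime divisors. Then $H$ is length-factorial but not factorial if and only if every class in $G_{P^*}$ contains precisely one prime divisor, $H^*\cong\mathcal B(G_{P^*})$, and there are integers*

$$t\ge0,\qquad k,s_0,\dots,s_t\ge1,\qquad\text{with}\quad k+1\ne\sigma:=s_0+\dots+s_t\ge2, \tag{$*$}$$

*such that $G_{P^*}=\{e_{ij}:0\le i\le k,\ 0\le j\le t\}$, where the $e_{ij}$ have the following properties. Here $G_i=\langle e_{i0},\dots,e_{it}\rangle$ and $n=\gcd(s_0,\dots,s_t)$.*

- **(a)** *$G=G_1\oplus\dots\oplus G_k$, and $e_{0j}=-\sum_{i=1}^ke_{ij}$ for $0\le j\le t$.*
- **(b)** *The $e_{ij}$ with $i,j\ge1$ are independent and of infinite order.*
- **(c)** *For each $i\ge1$, $s_0$ is the least positive integer with $s_0e_{i0}\in\langle e_{i1},\dots,e_{it}\rangle$, and $\sum_{j=0}^ts_je_{ij}=0$.*
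- **(d)** *$G\cong(\mathbb Z^t\oplus\mathbb Z/n\mathbb Z)^k$. The elements $e_{10},\dots,e_{k0}$ are independent, of infinite order if $t>0$ and of finite order if $t=0$.*

*In this situation $G$ is a torsion group if and only if $t=0$, and then $G\cong(\mathbb Z/n\mathbb Z)^k$, $2\le n\ne k+1$, and $e_{10},\dots,e_{k0}$ have order $n$.*

Part (I) is textbook material [GH, Sections 1.2 and 2.4], and the substance is part (II). We prove (II) in Section 3. For completeness, the appendix proves (I) and the uniqueness of divisor theories.

## 2. Previous work and what is new

Length-factoriality was introduced by Coykendall and Smith [CS], who proved that length-factorial domains are factorial.

The only written proof of the Theorem known to me is the original one [GZ, Section 3]. It first shows, by exchanging prime divisors, that each class contains at most one of them. It then passes to zero-sum sequences and proves two lemmas on their atoms and on minimal non-half-factorial sets. The shape of the atoms is found by counting common terms of their subproducts. Independence, the direct sum decomposition and the torsion subgroup each need a further argument, and the converse uses a minimal counterexample.

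Two other papers contain closely related results.

- Chapman, Coykendall, Gotti and Smith [CCGS, Theorem 3.1], building on [CS], showed that a length-factorial, non-factorial monoid is defined by one relation. The quick argument for this, given at (1) below, also appears in [GGP, Section 3.1].
- Goffa, Jespers and Okniński [GJO, Section 2] showed that a one-relator monoid is normal if and only if one side of the relation is squarefree, and they computed its class group. For necessity they quote a lemma on normal toric rings, which I recall from work of Ohsugi and Hibi. They obtain the class group from the minimal prime ideals, localizations, and the reduction of a block matrix. The monoid $M$ below is that of their Proposition 2.1, and they remark without proof that it satisfies (D1).

One could assemble a second proof from these two papers, after adding the analysis of the classes containing prime divisors. I have not seen this done. I claim no novelty for the one-relation principle, the squarefree criterion or the monoid $M$.

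**What is new** is a complete elementary proof of the Theorem that is simpler than either route, for three reasons.

1. Squarefreeness follows from looking at the largest coefficient of the relation, in inequality (2). This replaces the zero-sum analysis in [GZ] and the lemma on toric rings in [GJO].
2. The identity $\min(U_i,V_j)=E_{ij}$ shows that the matrix embedding is itself the divisor theory. The class group is then read off from the direct sum (4). No prime ideals, localizations or matrix reductions are needed.
3. The same two lemmas, Lemmas 2 and 3, prove both directions, including the statement that each class contains at most one prime divisor.

No result of the papers cited above is used in the proof.

## 3. Proof of part (II)

### The relation

Let $S$ be a reduced atomic monoid with set of atoms $A$. Its *relation group* $K$ is the kernel of the natural map $\mathbb Z^{(A)}\to\mathsf q(S)$. Splitting a vector into its positive and negative parts shows that the elements of $K$ are exactly the differences of two factorizations of one element. So $S$ is factorial if and only if $K=0$, and length-factorial if and only if $\ell\colon K\to\mathbb Z$ is injective. Hence

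$$S\text{ is length-factorial but not factorial}\iff K=\mathbb Zr\ \text{ for some } r \text{ with }\ell(r)\ne0. \tag{1}$$

**Lemma 1.** *Let $S$ be a reduced Krull monoid without primes that is length-factorial but not factorial. Then there are integers satisfying $(*)$, and a numbering $u_0,\dots,u_k,v_0,\dots,v_t$ of the atoms of $S$, such that $K$ is generated by*
$$r=(1,\dots,1;\,-s_0,\dots,-s_t).$$

*Proof.* Take $r$ as in (1). An atom outside the support of $r$ would have the same multiplicity in all factorizations of any given element, so it would be prime. Thus $r=(a_0,\dots,a_k;-s_0,\dots,-s_t)$ describes a relation
$$a_0u_0+\dots+a_ku_k=s_0v_0+\dots+s_tv_t$$
with positive coefficients, in which every atom is listed exactly once. The two sides have different lengths. Both lengths are at least $2$, because $0$ and the atoms have only one factorization.

After changing the sign of $r$ and renumbering, we may assume that $s_0$ is the largest of all the coefficients $a_i,s_j$. In the divisor theory of $S$ we then have

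$$s_0v_0\ \le\ a_0u_0+\dots+a_ku_k\ \le\ s_0(u_0+\dots+u_k). \tag{2}$$

So $v_0\le u_0+\dots+u_k$. By (D1), some factorization of $u_0+\dots+u_k$ contains $v_0$. This factorization has the form
$$(1,\dots,1;0,\dots,0)-mr=(1-ma_0,\dots,1-ma_k;\ ms_0,\dots,ms_t)$$
with $m\in\mathbb Z$. It contains $v_0$, so $m\ge1$. Its coordinates are nonnegative, so every $a_i$ equals $1$. The two sides of the relation therefore have lengths $k+1$ and $\sigma$, which gives $(*)$. ∎

### The matrices

Fix integers satisfying $(*)$, and put $s=(s_0,\dots,s_t)$ and $r=(1,\dots,1;-s)$. Let $Z$ be the group of integer matrices with rows $0,\dots,k$ and columns $0,\dots,t$. Let $F\subset Z$ be the monoid of nonnegative matrices. It is free on the matrix units $E_{ij}$. Put
$$U_i=\sum_{j=0}^t s_jE_{ij}\quad(0\le i\le k),\qquad V_j=\sum_{i=0}^k E_{ij}\quad(0\le j\le t).$$
So $U_i$ has the vector $s$ in row $i$, and $V_j$ has ones in column $j$. Let $M$ be the monoid, and $L=\mathsf q(M)$ the group, generated by all the $U_i$ and $V_j$.

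**Lemma 2.**

1. *The $U_i$ and $V_j$ are pairwise distinct, they are the atoms of $M$, and the relation group of $M$ is $\mathbb Zr$.*
2. *$M=L\cap F$, and $M\subset F$ is a divisor theory.*
3. *The $E_{ij}$ are pairwise incongruent modulo $L$.*

*Proof.* We use the formula

$$\sum_i\alpha_iU_i+\sum_j\beta_jV_j=(\alpha_is_j+\beta_j)_{i,j}. \tag{3}$$

1\. The matrix (3) vanishes if and only if all $\alpha_i$ equal one integer $m$ and $\beta=-ms$, that is, if and only if $(\alpha;\beta)\in\mathbb Zr$. Since $k+1\ge2$ and $\sigma\ge2$, adding a nonzero multiple of $r$ to a standard basis vector always produces a negative coordinate. So no generator has a second expression as a sum of generators. Hence the generators are distinct and are the atoms.

2\. Let the matrix (3) be nonnegative, with $\alpha,\beta$ integral. Subtracting a multiple of $r$ from $(\alpha;\beta)$, we may assume that $\min_i\alpha_i=0$. A row with $\alpha_i=0$ equals $\beta$, so $\beta\ge0$, and the matrix lies in $M$. This proves (D1). Condition (D2) holds because
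$$\min(U_i,V_j)=E_{ij}.$$

3\. Suppose that $D=E_{i'j'}-E_{ij}\in L$. The generators of kind $U$ have entry sum $\sigma$, and those of kind $V$ have entry sum $k+1\neq\sigma$. Let $W$ be whichever of $U_i,V_j$ has the smaller entry sum. Then $W+D$ lies in $L\cap F=M$ and has the same entry sum as $W$. So it is a single generator, of the same kind as $W$. Both $W$ and $W+D$ are at least $W-E_{ij}$, which is nonnegative and nonzero. But distinct generators of the same kind have disjoint supports. Hence $D=0$. ∎

### The group

**Lemma 3.** *Let $G$ be an abelian group generated by elements $e_{ij}$ $(0\le i\le k,\ 0\le j\le t)$, and define $\psi\colon Z\to G$ by $\psi(E_{ij})=e_{ij}$. Then $\ker\psi=L$ if and only if* (a), (b) *and* (c) *hold. In that case* (d) *and the last sentence of the Theorem also hold.*

*Proof.* Let $R_i\cong\mathbb Z^{t+1}$ be the group of matrices supported on row $i$, so that $\psi(R_i)=G_i$. Let $N=\langle V_0,\dots,V_t\rangle$. Row $0$ of any matrix can be cleared by a unique element of $N$, and $U_0=\sum_js_jV_j-U_1-\dots-U_k$. Therefore

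$$Z=N\oplus R_1\oplus\dots\oplus R_k,\qquad L=N\oplus\mathbb ZU_1\oplus\dots\oplus\mathbb ZU_k. \tag{4}$$

Condition (a) says that $\psi(N)=0$ and that the sum of $G_1,\dots,G_k$ is direct. So $\ker\psi=L$ if and only if (a) holds and

$$\text{for each } i\ge1,\text{ the integer relations among } e_{i0},\dots,e_{it}\text{ are exactly the multiples of } s. \tag{5}$$

Assume (a). If (5) holds, then every nonzero relation in (5) involves $e_{i0}$, which gives (b). Also $s$ is a relation, and the coefficients of $e_{i0}$ in the relations form $s_0\mathbb Z$, which is (c).

Conversely, assume (b) and (c). By (c), $s$ is a relation, and any relation $c=(c_0,\dots,c_t)$ has $c_0=ms_0$ for some $m\in\mathbb Z$. Then $c-ms$ is a relation among $e_{i1},\dots,e_{it}$, so it is zero by (b). This proves (5).

Finally, (5) gives $G_i\cong\mathbb Z^{t+1}/\mathbb Zs\cong\mathbb Z^t\oplus\mathbb Z/n\mathbb Z$ for $i\ge1$, because $s/n$ belongs to a basis of $\mathbb Z^{t+1}$. It also shows that $e_{i0}$ has infinite order if $t>0$, and order $s_0=n=\sigma$ if $t=0$. Together with (a) and $(*)$, this gives the remaining assertions. ∎

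### Conclusion

Whenever $\ker\psi=L$, the $e_{ij}$ are pairwise distinct by Lemma 2(3). We may then identify sequences over $\{e_{ij}\}$ with matrices in $F$, and Lemma 2(2) gives

$$\mathcal B(\{e_{ij}\})=\ker\psi\cap F=M. \tag{6}$$

Suppose that $H$ is length-factorial but not factorial. By (I), Lemma 1 applies to $H^*$. By Lemma 2(1), the atoms of $H^*$ and of $M$ satisfy the same relations, so $H^*\cong M$. By Lemma 2(2), we may take $M\subset F$ as the divisor theory of $H^*$. Thus $G=Z/L$, and the prime divisors are the $E_{ij}$. Their classes $e_{ij}$ are distinct, so each class in $G_{P^*}$ contains precisely one prime divisor. Lemma 3 gives (a)–(d) and the last sentence of the Theorem, and (6) gives $H^*\cong\mathcal B(G_{P^*})$.

Conversely, suppose that the conditions in (II) hold. Then $\ker\psi=L$ by Lemma 3, so $H^*\cong\mathcal B(G_{P^*})=M$ by (6). The relation group of $M$ is $\mathbb Zr$, and $\ell(r)=k+1-\sigma\ne0$. By (1), $H^*$ is length-factorial but not factorial, and by (I) so is $H$. ∎

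**Remark.** The proof also yields the sets of lengths, as in [GZ, Corollary 1.2]. Write an element of $M$ in the form (3) with $\min_i\alpha_i=0$. Its factorizations are the vectors $(\alpha;\beta)+mr$ with $0\le m\le\min_j\lfloor\beta_j/s_j\rfloor$. Their lengths are $\ell(\alpha)+\ell(\beta)+m(k+1-\sigma)$.

## Appendix. The two standard facts

Both facts are in [GH] and are also used in [GZ]. Since $\min X+\min Y=\min(X+Y)$, condition (D2) implies that every element of $\mathcal F(P)$ is the minimum of a finite nonempty subset of $S$.

**Uniqueness of divisor theories.** Let $S\subset\mathcal F(P)$ be a divisor theory, and let $X,Y\subset S$ be finite and nonempty. We claim that
$$\min X\le\min Y\iff\text{every } c\in\mathsf q(S)\text{ with } X-c\subset S\text{ satisfies } Y-c\subset S.$$
By (D1), $X-c\subset S$ means $c\le\min X$, so "$\Rightarrow$" is clear. For "$\Leftarrow$", pick $a\in X$ and write $a-\min X=\min T$ with $T\subset S$ finite. For each $b\in T$ we have $a-b\le\min X$, and hence $a-b\le\min Y$. Taking the maximum over $b$ gives $\min X\le\min Y$.

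The right side of the claim refers only to $S$. So for a second divisor theory $S\subset\mathcal F(P')$, the rule $\min_{\mathcal F(P)}X\mapsto\min_{\mathcal F(P')}X$ is a well-defined additive bijection $\mathcal F(P)\to\mathcal F(P')$ that fixes $S$. ∎

**Proof of part (I).** Let $H_{\rm red}\subset\mathcal F(P)$ be a divisor theory. The group $\mathsf q(H)/H^\times\subset\mathbb Z^{(P)}$ is free, so $\mathsf q(H)=H^\times\times Q$ for some subgroup $Q$. Then $H=H^\times\times S$, where $S=H\cap Q$. We identify $S$ with $H_{\rm red}$.

The set of primes of $S$ is $P_0:=P\cap S$. Indeed, these elements are prime by (D1). Any other nonzero $u\in S$ is a sum $d+d'$ of nonzero elements of $\mathcal F(P)$. Since $d$ and $d'$ are minima of elements of $S$, there are $a,a'\in S$ with $d\le a$, $d'\le a'$, $u\not\le a$ and $u\not\le a'$. Then $u$ divides $a+a'$ but neither summand, so $u$ is not prime.

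Put $P^*=P\setminus P_0$ and $H^*=S\cap\mathcal F(P^*)$. By (D1), deleting the $P_0$-coordinates maps $S$ onto $H^*$, so $S=\mathcal F(P_0)\times H^*$. The inclusion $H^*\subset\mathcal F(P^*)$ inherits (D1). It also satisfies (D2), because deleting coordinates commutes with minima. So $H^*$ is a reduced Krull monoid, and it has no primes because $P^*\cap H^*=\emptyset$. Cancelling the factor $\mathbb Z^{(P_0)}$ gives $\mathcal C(H)\cong\mathcal C(H^*)$. Finally, $S$ and $H^*$ have the same relation group, so one is length-factorial (or factorial) if and only if the other is. ∎
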